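\documentclass[a4paper,11pt]{scrartcl}
\usepackage{lmodern}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lip}{\mathrm{Lip}_b}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\bl}{\overline{\lambda}{}^N}
\newcommand{\Mc}{\mathcal{M}^c_+}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{When do equal balls maximize Steklov and weighted Neumann eigenvalues?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
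We find the sharp upper bound for the second nonzero Steklov eigenvalue, normalized by volume and boundary measure, of bounded Euclidean domains of dimension $3\le d\le 6$. It follows from the fact that the second nonzero weighted Neumann eigenvalue is maximized only by two equal balls, each carrying the energy density of a smooth harmonic map. The sharp bound was previously known for $d=2$ and $d\ge7$.

We also show that the pattern stops there: for all $d\ge3$ and $k\ge3$, the union of $k$ equal balls does not maximize the $k$th weighted Neumann eigenvalue.
\end{abstract}

\section{Introduction and main results}

Throughout, a domain is a nonempty bounded open subset of $\R^d$, possibly disconnected. The Steklov eigenvalues $0=\sigma_0(\Omega)\le\sigma_1(\Omega)\le\cdots$ of a Lipschitz domain are the numbers $\sigma$ for which some nonzero harmonic function satisfies $\partial_\nu\phi=\sigma\phi$ on $\partial\Omega$. We study the supremum of the scale-invariant quantity
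\begin{equation}\label{eq:functional}
 \sigma_k(\Omega)\,|\partial\Omega|\,|\Omega|^{\frac{2-d}{d}}.
\end{equation}
It is finite by Colbois--El Soufi--Girouard \cite{CEG11}, and Karpukhin--M\'etras \cite{KM22} singled out this normalization through its link with harmonic maps. For $d=2$, Girouard--Karpukhin--Lagac\'e \cite{GKL21} showed that the supremum is $8\pi k$ for every $k$.

The problem has a relaxation in terms of measures. Let $\Mc(\cO)$ be the set of nonzero, finite, nonnegative, nonatomic Borel measures on $\cO$. For any domain $\Omega$ and any $\mu\in\Mc(\cO)$, put
\[
 \lambda_k^N(\Omega,\mu)=\inf_{V}\sup_{\phi\in V\setminus\{0\}}\frac{\int_\Omega|\dd\phi|^2}{\int\phi^2\,\dd\mu},
 \qquad \bl_k(\Omega,\mu)=\mu(\cO)\,\lambda_k^N(\Omega,\mu).
\]
Here $V\subset H^1(\Omega)\cap C^0(\cO)$ has dimension $k+1$, and a quotient with zero denominator is $+\infty$. A function $f\ge0$ stands for the measure $f\,\dd x$. If $|\partial\Omega|=\mathcal H^{d-1}(\partial\Omega)$ is finite, we set $\sigma_k(\Omega)=\lambda_k^N(\Omega,\mathcal H^{d-1}|_{\partial\Omega})$, which is the usual eigenvalue in the Lipschitz case. Homogenization leads back from densities to Steklov eigenvalues.

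\begin{proposition}[{\cite[Theorem 1.11]{GKL21}, in the form of \cite[Proposition 1.4]{Vin26}}]\label{prop:homog}
Every $C^1$ domain $\Omega$ contains $C^1$ domains $\Omega^\epsilon$ with $|\Omega^\epsilon|\to|\Omega|$ and
$\sigma_k(\Omega^\epsilon)|\partial\Omega^\epsilon|\to\sup_{0\le\mu\in L^1(\Omega)}\bl_k(\Omega,\mu)$.
\end{proposition}

From now on $d\ge3$. Let $\B^d$ be the unit ball and $\omega_d$ its volume. For $3\le d\le6$, let $\theta$ be the solution of
\begin{equation}\label{eq:ode}
 \theta''+\frac{d-1}{r}\theta'=\frac{d-1}{r^2}\sin\theta\cos\theta,\qquad \theta(0)=0,\quad\theta'(0)>0,
\end{equation}
scaled so that its first critical point is $r=1$. These solutions were studied by J\"ager--Kaul \cite{JK83}; one has $\theta(1)\in(\pi/2,\pi)$ (see Lemma~\ref{lem:profile}). For $d\ge7$, let $\theta\equiv\pi/2$. In both cases
\[
 u(x)=\Big(\frac{x}{|x|}\sin\theta(|x|),\ \cos\theta(|x|)\Big)
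\]
is a harmonic map $\B^d\to\Sph^d$ with zero normal derivative. We write
\[
 e=|\dd u|^2,\qquad\theta_d=\theta(1),\qquad E_0=\tfrac{d(d-1)}{d-2}\,\omega_d,\qquad E=E_0\sin^2\theta_d .
\]
The maximum of the first eigenvalue is known.

\begin{theorem}[\cite{Vin26,CLY26}]\label{thm:one}
If $|\Omega|=\omega_d$ and $\mu\in\Mc(\cO)$, then $\bl_1(\Omega,\mu)\le\bl_1(\B^d,e)=E$. Equality forces, after a translation, $\Omega=\B^d$ a.e.\ and $\mu$ proportional to $e$.
\end{theorem}

Vinokurov \cite{Vin26} proved this for $d\ge7$, under a mild regularity assumption on $\Omega$. The sharp bound for $3\le d\le6$ is due to \cite{CLY26}; we rely on the introduction of \cite{CLV26} for this attribution. Our method gives Theorem~\ref{thm:one} in a few lines, so we include a proof.

For the second eigenvalue, \cite{Vin26} gives $\bl_2(\Omega,\mu)\le2E_0$ when $|\Omega|=2\omega_d$. That bound is sharp for $d\ge7$, but $E<E_0$ in lower dimensions. On the round sphere, the corresponding low-dimensional problem was recently solved by Chen--Liu--Vinokurov \cite{CLV26}. Our main result settles the Euclidean problem, in which the domain varies as well. Its new content is the range $3\le d\le6$; no regularity of $\Omega$ is required.

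\begin{theorem}\label{thm:two}
Let $d\ge3$, let $\Omega\subset\R^d$ be a domain with $|\Omega|=2\omega_d$, and let $\mu\in\Mc(\cO)$. Then
\[
 \bl_2(\Omega,\mu)\le\bl_2(\B^d\sqcup\B^d,e\sqcup e)=2E .
\]
In the case of equality, $\Omega$ coincides a.e.\ with a union of two disjoint unit balls, and $\mu$ is a multiple of $e\sqcup e$.
\end{theorem}

These two theorems and the planar value $8\pi k$ might suggest that $k$ equal balls are optimal for every $k$. This is false in all the remaining cases.

\begin{theorem}\label{thm:three}
For all $d\ge3$ and $k\ge3$, there are a smooth connected domain $\Omega\subset\R^d$ with $|\Omega|=k\omega_d$ and a density $0\le\mu\in L^1(\Omega)$ such that $\bl_k(\Omega,\mu)>kE$.
\end{theorem}

For the Steklov problem, we obtain the following.

\begin{theorem}\label{thm:steklov}
Let $d\ge3$ and $k\ge1$. Then
\[
 \sup_{|\partial\Omega|<\infty}\sigma_k(\Omega)\,|\partial\Omega|\,|\Omega|^{\frac{2-d}{d}}
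 \ \ge\ \tfrac{d(d-1)}{d-2}\,\sin^2\theta_d\,(k\omega_d)^{2/d},
\]
with equality if and only if $k\le2$. For $k\le2$, no domain attains the supremum.
\end{theorem}

We do not determine the value of the supremum for $k\ge3$.

\subsection{Strategy of the proof}

Following Weinberger \cite{Wei56}, Bucur--Henrot \cite{BH19} and Freitas--Laugesen \cite{FL22}, the trial maps in \cite{Vin26} are obtained by translating $x/|x|$ and folding across a hyperplane. For $d\le6$, the map $u$ has $d+1$ components, so $2d+2$ orthogonality conditions are needed, while translations and folds supply only $2d$ parameters.

We therefore treat the last component separately. Normalize $\lambda_2^N(\Omega,\mu)=1$. The folding argument, with an amplitude that depends on the parameters, produces two points $c_1,c_2$ such that
\[
 \int f^2\,\dd\mu\le\int_\Omega|\dd f|^2+\frac{d-1}{\min_i|x-c_i|^2}f^2
\]
for \emph{every} Lipschitz function $f$ (Proposition~\ref{prop:poles}). An amplitude depending on a single pole was used by Provenzano--Savo \cite{PS26} for the first eigenvalue of surfaces. We take $f=\sin\Theta$ and control $\cos\Theta$ through its nodal domains, without any orthogonality. The angle $\Theta$ is built from two copies of $\theta$ with independent scales. The main estimate shows that the interaction between the copies costs no more than the energy saved when the two unit balls overlap or when a scale exceeds one.

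Theorem~\ref{thm:three} uses three balls centered at the vertices of an equilateral triangle. We take this configuration from \cite{Pol26}, where three slightly elongated balls are joined to show that unions of balls do not maximize the third unweighted Neumann eigenvalue. Here the balls stay round and the density is perturbed. Necks of radius $\epsilon$ add volume $O(\epsilon^{d+1})$ and allow a gain of order $\epsilon^d$.

Section~\ref{sec:prelim} contains the variational and topological tools, and Section~\ref{sec:proofs} the proofs of the theorems.

\section{Preliminaries}\label{sec:prelim}

In this section $k\in\{1,2\}$, $\mu\in\Mc(\cO)$ and $\lambda_k^N(\Omega,\mu)=1$. This normalization is harmless for upper bounds: $\lambda_k^N$ is finite because $\mu$ has infinite support, the case $\lambda_k^N=0$ is trivial, and $\bl_k$ is invariant under scaling of $\mu$. Put
\[
 Q[\phi,\psi]=\int_\Omega\langle\dd\phi,\dd\psi\rangle-\int\phi\psi\,\dd\mu,\qquad Q[\phi]=Q[\phi,\phi].
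\]
Let $\Lip$ be the space of bounded Lipschitz functions on $\R^d$. Let $X\supset\Lip$ consist of the bounded functions that are locally Lipschitz outside some finite set and have gradient in $L^2_{\mathrm{loc}}(\R^d)$.

\begin{lemma}\label{lem:index}
The form $Q$ has index at most $k$ on $X$. There is $\phi_1\in X$, with $\phi_1=0$ if $k=1$, such that $Q[\phi]\ge0$ whenever $\phi\in X$ and $\int\phi\,\dd\mu=Q[\phi,\phi_1]=0$.
\end{lemma}

\begin{proof}
Cut off $\phi\in X$ at distance $\epsilon$ from a finite set containing its singular points. The cutoff has energy $O(\epsilon^{d-2})$ and $\mu$ has no atoms, so the resulting functions converge to $\phi$ in $H^1(\Omega)$ and in $L^2(\mu)$. Hence a negative definite subspace of $X$ of dimension $k+1$ would give one in $H^1(\Omega)\cap C^0(\cO)$, and then $\lambda_k^N<1$.

Since $Q[1]<0$, some maximal negative definite subspace contains $1$. It is spanned by $1$ and at most one other function $\phi_1$. By maximality, $Q\ge0$ on its $Q$-orthogonal complement.
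\end{proof}

Call an open set $U\subset\R^d$ \emph{stable} if $Q[\phi]\ge0$ for all $\phi\in\Lip$ vanishing outside $U$. The next lemma is a variant of \cite[Lemma 2.1]{Vin26}.

\begin{lemma}\label{lem:stable}
If $U$ is not stable, there is $\phi\in\Lip$ with $Q[\phi]<0$ whose support has positive distance from $\R^d\setminus U$. For every $c\in\R^d$, there is a largest $b\in(0,1]$ such that $B_b(c)$ is stable.
\end{lemma}

\begin{proof}
For the first claim, replace $\phi$ by $(|\phi|-\epsilon)_+$ with $\epsilon$ small. It follows that the set of stable radii is closed in $(0,1]$. If it were empty, cutting off near $c$ would give infinitely many disjointly supported functions with $Q<0$, contrary to Lemma~\ref{lem:index}.
\end{proof}

For $p\ne0$, let $R_p$ be the reflection in $p^\perp$. We need a form of \cite[Lemma 4.2]{KS24}; see also \cite{Pet14,FL22}.

\begin{lemma}\label{lem:top}
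Let $B\subset\R^d$ be a ball centered at $0$, and let $\Phi=(\Phi',\Phi'')\colon\overline B\times\overline B\to\R^d\times\R^d$ be continuous. Suppose that $\langle\Phi'(c,p),c\rangle>0$ for $c\in\partial B$, and that $\Phi(R_pc,-p)=(R_p\times R_p)\Phi(c,p)$ for $p\in\partial B$. Then $\Phi$ has a zero.
\end{lemma}

\begin{proof}
Identifying $(c,p)$ with $(R_pc,-p)$ for $p\in\partial B$ gives a compact $2d$-manifold with boundary $\{c\in\partial B\}$. Gluing the fibers by $R_p\times R_p$ makes $\Phi$ a section of a vector bundle of rank $2d$. The map $(c,p)\mapsto(c,p)$ is another section, and it has exactly one zero, which is nondegenerate. The linear homotopy between the two sections has no zeros on the boundary. The claim follows from the homotopy invariance of the mod $2$ intersection number with the zero section.
\end{proof}

Given points $c_1,\dots,c_k$, we write
\[
 r_i=|x-c_i|,\qquad W_i=(d-1)r_i^{-2},\qquad W=\max_iW_i .
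\]

\begin{proposition}\label{prop:poles}
There are points $c_1,\dots,c_k\in\R^d$, not necessarily distinct, such that
\begin{equation}\label{eq:poles}
 Q[f]+\int_\Omega Wf^2\ge0\qquad\text{for all }f\in\Lip.
\end{equation}
\end{proposition}

\begin{proof}
Let $k=2$, and choose $B=B_R(0)\supset\cO$. For $p\in\overline B\setminus\{0\}$, let $F_p$ be the fold onto the half-space $\{\langle x,p/|p|\rangle\le R-|p|\}$: it is the identity there, and the reflection in the boundary hyperplane elsewhere. Let $F_0$ be the identity. Note that $F_p$ is the identity on $\cO$ for small $|p|$. For $c\in\overline B$, set
\[
 w_{c,p}=\frac{c-F_p}{|c-F_p|},\qquad V_{c,p}=|\dd w_{c,p}|^2=\frac{d-1}{|c-F_p|^2}.
\]
The components of $w_{c,p}$ lie in $X$. They depend continuously on $(c,p)$ in $L^2(\mu)$, by dominated convergence, and in $H^1(\Omega)$, because Euclidean motions act continuously on $L^2_{\mathrm{loc}}$. In particular, the potentials $V_{c,p}$ form a compact set $\mathcal K\subset L^1(\Omega)$. If $c_1=c$ and $c_2$ is its mirror image, then $V_{c,p}\le W$. So it suffices to prove \eqref{eq:poles} with some $V\in\mathcal K$ in place of $W$.

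Suppose instead that for each $V\in\mathcal K$ there is $f\in\Lip$ with $Q[f]+\int_\Omega Vf^2<0$. Replacing $f$ by $|f|+\epsilon$, we may assume $\inf f>0$. The same $f$ works on a neighborhood of $V$. Take a finite cover of $\mathcal K$ by such neighborhoods, with functions $f_j$ and a subordinate partition of unity $\xi_j$, and put
\[
 f_V=\Big(\sum_j\xi_j(V)f_j^2\Big)^{1/2}.
\]
The map $V\mapsto f_V$ is continuous into $W^{1,\infty}$, and $|\dd f_V|^2\le\sum_j\xi_j(V)|\dd f_j|^2$ by Cauchy--Schwarz. Hence the components of $\Psi_{c,p}=f_Vw_{c,p}$, where $V=V_{c,p}$, satisfy
\begin{equation}\label{eq:negative}
 \sum_{l=1}^dQ[\Psi^l_{c,p}]=Q[f_V]+\int_\Omega Vf_V^2<0 .
\end{equation}

Consider $\Phi(c,p)=\big(\int\Psi_{c,p}\,\dd\mu,\ Q[\Psi_{c,p},\phi_1]\big)$. The first hypothesis of Lemma~\ref{lem:top} holds because $f_V>0$ and $|F_p(x)|\le|x|<R$ on $\cO$. For $|p|=R$ we have $F_{-p}=R_pF_p$. Thus $w_{R_pc,-p}=R_pw_{c,p}$ and $V_{R_pc,-p}=V_{c,p}$, which gives the second hypothesis. At a zero of $\Phi$, Lemma~\ref{lem:index} contradicts \eqref{eq:negative}.

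For $k=1$, keep $p=0$ and obtain a zero of $c\mapsto\int\Psi_{c,0}\,\dd\mu$ from Brouwer's theorem.
\end{proof}

\begin{corollary}\label{cor:angle}
Let $c_i$ be as in Proposition~\ref{prop:poles}. If $\Theta\in\Lip$ and $Q[\cos\Theta]\ge0$, then
\[
 \mu(\cO)\le\int_\Omega e_\Theta,\qquad\text{where}\quad e_\Theta=|\dd\Theta|^2+W\sin^2\Theta .
\]
\end{corollary}

\begin{proof}
Add $Q[\cos\Theta]\ge0$ to \eqref{eq:poles} with $f=\sin\Theta$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{One ball and the first eigenvalue}

A dot denotes the derivative with respect to $\log r$. We extend $\theta$ by the constant $\theta_d$ for $r\ge1$, extend $u$ and $e$ accordingly, and put
\[
 \kappa=\cos^2\theta_d,\qquad\tau=(d-1)(1-\kappa),\qquad G=\cos^2\theta+\frac{\dot\theta^2}{d-1}.
\]

\begin{lemma}\label{lem:profile}
For $3\le d\le6$, the profile $\theta$ is well defined, $\theta_d\in(\pi/2,\pi)$, and $G$ decreases strictly from $1$ to $\kappa$ on $[0,1]$. For all $d\ge3$, the density $e$ is a strictly decreasing function of $|x|$ on $\R^d$, and
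\begin{equation}\label{eq:energy}
 \int_{B_r(0)}e=E_0\,r^{d-2}\big(1-G(r)\big)\qquad\text{for all }r>0 .
\end{equation}
\end{lemma}

\begin{proof}
The case $d\ge7$ is immediate, so let $d\le6$. Equation \eqref{eq:ode} reads $\ddot\theta+(d-2)\dot\theta=(d-1)\sin\theta\cos\theta$. The origin of the phase plane is a saddle with exponents $1$ and $1-d$. Its unstable curve gives the solution with $\theta(0)=0$ and $\theta'(0)>0$, uniquely up to scaling of $r$. Along it,
\begin{equation}\label{eq:Gdot}
 \dot G=-\tfrac{2(d-2)}{d-1}\,\dot\theta^2 ,
\end{equation}
so $G<1$ and $0<\theta<\pi$ for $r>0$. If $\dot\theta$ never vanished, the trajectory would converge monotonically to the equilibrium $\pi/2$. This is impossible, because that equilibrium is a focus when $(d-2)^2<4(d-1)$. At the first zero of $\dot\theta$ we have $\ddot\theta\le0$, and $\theta\ne\pi/2$ by uniqueness. Hence $\theta_d>\pi/2$.

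Identity \eqref{eq:Gdot} also holds for the extended profile. It shows that the two sides of \eqref{eq:energy} have the same derivative, which proves \eqref{eq:energy}.

For the monotonicity of $e$, we use the following consequence of the integrating factor formula: if $z$ is bounded on $(0,1)$ and $\dot z+Pz<0$, where $P$ is continuous with a positive limit at $r=0$, then $z<0$. The function $z=\dot\theta-\sin\theta$ satisfies
\[
 \dot z+(d-2+\cos\theta)z=-(d-2)(1-\cos\theta)\sin\theta<0 .
\]
Therefore $y=\dot\theta/\sin\theta$ lies in $(0,1)$. Next, $\dot y=(d-1-y^2)\cos\theta-(d-2)y$ is bounded, and
\[
 \ddot y+(d-2+2y\cos\theta)\dot y=-(d-1-y^2)\,\dot\theta\sin\theta<0 .
\]
So $y$ decreases. The function $\sin\theta/r$ decreases too, since its logarithm has dot derivative $y\cos\theta-1$. Thus $e=(d-1+y^2)\sin^2\theta/r^2$ is strictly decreasing on $(0,1]$. For $r\ge1$ it equals $\tau/r^2$.
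\end{proof}

For $d\le6$, let $r_*\in(0,1)$ be the radius at which $\theta=\pi/2$, and put $\gamma=G(r_*)$.

\begin{lemma}\label{lem:constants}
For $d=3,4,5,6$ one has $\kappa<\frac1{10},\frac1{80},10^{-3},10^{-5}$, respectively. Moreover, $\gamma>2\kappa$ for $d=3$, and $\gamma>\frac{10}3\kappa$ for $4\le d\le6$.
\end{lemma}

\begin{proof}
Write $\dot\theta/\sqrt{d-1}=\sqrt G\cos\psi$ and $-\cos\theta=\sqrt G\sin\psi$, with $|\psi|\le\pi/2$. Then $\psi=-\pi/2,0,\pi/2$ at $r=0,r_*,1$. With $\ell=(d-2)/\sqrt{d-1}<2$, the equation gives
\[
 \dot\psi=\sqrt{d-1}\,(\sin\theta+\ell\sin\psi\cos\psi),\qquad
 -\frac{\dot G}G=2(d-2)\cos^2\psi\ge\frac{\ell(1+\cos2\psi)}{1+\frac\ell2\sin2\psi}\,\dot\psi .
\]
The term containing $\cos2\psi$ integrates to zero between multiples of $\pi/2$. Using Jensen's inequality in the last step, we get
\[
 \log\frac1\kappa\ge\int_{-\pi/2}^{\pi/2}\frac{\ell\,\dd\psi}{1+\frac\ell2\sin2\psi}=\frac{2\pi\ell}{\sqrt{4-\ell^2}},\qquad
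 \log\frac\gamma\kappa\ge\int_0^{\pi/2}\frac{\ell\,\dd\psi}{1+\frac\ell2\sin2\psi}\ge\frac{\pi\ell/2}{1+\ell/\pi}.
\]
For $d=3,4,5,6$, the first bound equals $2\pi/\sqrt7$, $\sqrt2\,\pi$, $6\pi/\sqrt7$, $4\pi$. The second exceeds $0.9$ for $d=3$ and $1.3$ for $d\ge4$.
\end{proof}

Let $n=d+1$ for $d\le6$. For $d\ge7$, let $n=d$ and discard the last component of $u$, which is zero. Thus $u$ takes values in $\Sph^{n-1}$.

\begin{lemma}\label{lem:spectrum}
One has $\lambda_1^N(\B^d,e)=1$. There is $c>0$ such that every $\psi\in H^1(\B^d)$ orthogonal in $L^2(e)$ to $1,u^1,\dots,u^n$ satisfies
\[
 \int_{\B^d}|\dd\psi|^2-e\psi^2\ge c\int_{\B^d}|\dd\psi|^2+e\psi^2 .
\]
\end{lemma}

\begin{proof}
The functions $u^j$ are Neumann eigenfunctions for the weight $e$, with eigenvalue $1$. For $d\le6$, the weight is continuous and positive, so the spectrum is discrete. We separate variables, as is done for spherical caps in \cite{CLV26}. The function $\cos\theta$ has exactly one zero, so by Sturm's theorem $1$ is the second radial eigenvalue, and it is simple. Since $\sin\theta>0$, the value $1$ is the lowest eigenvalue of the radial problem for spherical harmonics of degree one, and it is again simple. Higher degrees give strictly larger eigenvalues.

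For $d\ge7$, the spectrum for the weight $|x|^{-2}$ below $(d-2)^2/4$ consists of numbers $j(j+d-2)$, whose eigenfunctions are the spherical harmonics of degree $j$ in $x/|x|$; see \cite[Lemma 3.1 and its proof]{Vin26}. It remains to note that $d-1<(d-2)^2/4$.
\end{proof}

Together with \eqref{eq:energy}, this gives $\bl_1(\B^d,e)=E$ and $\bl_2(\B^d\sqcup\B^d,e\sqcup e)=2E$.

For the upper bounds we work in the setting of Section~\ref{sec:prelim}, with $|\Omega|=k\omega_d$ and the points $c_i$ of Proposition~\ref{prop:poles}. The goal is $\mu(\cO)\le kE$. Given scales $\rho_i>0$, we write
\[
 \Theta_i=\theta(r_i/\rho_i),\qquad e_i=|\dd\Theta_i|^2+W_i\sin^2\Theta_i .
\]
By Lemma~\ref{lem:profile}, $e_i$ is strictly decreasing in $r_i$, and
\begin{equation}\label{eq:scaled}
 \int_{B_r(c_i)}e_i=E_0\,r^{d-2}\big(1-G(r/\rho_i)\big),\qquad\int_{B_r(c_i)}W_i=E_0\,r^{d-2}.
\end{equation}

\begin{lemma}\label{lem:separated}
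Suppose that the balls $B_1(c_i)$, $1\le i\le k$, are disjoint, that all $\rho_i\le1$, and that $\Theta=\min_i\Theta_i$ satisfies $Q[\cos\Theta]\ge0$. Then $\mu(\cO)\le kE$. If equality holds, then $\Omega=\bigcup_iB_1(c_i)$ a.e.\ and $\mu=\sum_ie(\cdot-c_i)\mathbf 1_{B_1(c_i)}$.
\end{lemma}

\begin{proof}
Where $c_i$ is the nearest of the points, we have $\Theta=\Theta_i$ and $e_\Theta=e_i$. Hence $e_\Theta>\tau$ inside the unit balls and $e_\Theta<\tau$ outside their closures. Corollary~\ref{cor:angle} and \eqref{eq:scaled} give
\[
 \mu(\cO)\le\int_\Omega e_\Theta\le\sum_i\int_{B_1(c_i)}e_i=kE .
\]
Suppose that equality holds. Then $\Omega$ is a.e.\ the union of the balls, and the nonnegative form \eqref{eq:poles} vanishes at $f=\sin\Theta$. Therefore
\[
 \int f\phi\,\dd\mu=\int_\Omega\langle\dd f,\dd\phi\rangle+Wf\phi\qquad\text{for all }\phi\in\Lip .
\]
Integrate by parts in each ball, using \eqref{eq:ode} and $\theta'(1)=0$. Since $f>0$ away from the centers and $\mu$ has no atoms, $\mu$ is absolutely continuous, with density $e_i$ on $\{r_i<\rho_i\}$ and $W_i$ on $\{\rho_i<r_i<1\}$. For $d\ge7$ this is the claim. For $d\le6$, the total mass is $kE+\kappa E_0\sum_i(1-\rho_i^{d-2})$, so every $\rho_i$ equals $1$.
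\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:one}}

For $d\ge7$, apply Lemma~\ref{lem:separated} with $\Theta\equiv\pi/2$. For $d\le6$, the integral $\int\cos\Theta_1\,\dd\mu$ is continuous in $\rho_1$, positive for large $\rho_1$, and negative for small $\rho_1$. Choose $\rho_1$ so that it vanishes. Then $Q[\cos\Theta_1]\ge0$ by Lemma~\ref{lem:index}. If $\rho_1\le1$, Lemma~\ref{lem:separated} applies. If $\rho_1>1$, then
\[
 \mu(\cO)\le\int_\Omega e_1\le\int_{B_1(c_1)}e_1=E_0\big(1-G(1/\rho_1)\big)<E .
\]
This proves the theorem.\qed

\subsection{Two balls and the second eigenvalue}

Let $|c_1-c_2|=2a$. Take a hyperplane whose reflection exchanges $c_1$ and $c_2$, and let $H_1,H_2$ be its two sides, with $c_i\in\overline{H_i}$. Let $\alpha(s)\le\frac12$ be the fraction of the sphere $\{r_2=s\}$ that lies in $H_1$, and let $\beta(s)$ be the mean of $(s^2/r_1^2-1)_+$ over this sphere. Both vanish for $s\le a$. We measure the overlap of the two unit balls by
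\[
 A=2\int_0^1\alpha(s)(1-s^2)s^{d-3}\,\dd s ,
\]
which is positive exactly when $a<1$. Since $W=W_i$ on $H_i$, polar coordinates give
\begin{equation}\label{eq:overlap}
 2(d-1)\omega_d+\int_{\R^d}\big(W-(d-1)\big)_+=2E_0-(d-2)E_0A .
\end{equation}

For $s>a$, put $q=a/s$, $\delta=1-q$ and $\nu=(d-3)/2$. Parametrize the cap $\{r_2=s\}\cap H_1$ by $y\in(0,1)$, where $1-\delta y$ is the cosine of the angle with its axis. On the cap, $r_1^2/s^2=1-4q\delta(1-y)$. Hence, with a constant $C_d$ that equals $\frac12$ for $d=3$,
\begin{equation}\label{eq:caps}
\begin{aligned}
 \alpha&=C_d\,\delta^{\nu+1}\int_0^1y^\nu(2-\delta y)^\nu\,\dd y,\\
 \beta&=C_d\,\delta^{\nu+1}\int_0^1\frac{4q\delta(1-y)}{1-4q\delta(1-y)}\,y^\nu(2-\delta y)^\nu\,\dd y .
\end{aligned}
\end{equation}
In particular, $\alpha/\delta^{\nu+1}$ is nonincreasing in $\delta$. It equals $\frac12$ at $\delta=1$, so $\alpha\ge\frac12\delta^{(d-1)/2}$.

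When $a<1$, we write $\eta=1-a$. For $d=3$ we have $\alpha=\delta/2$, and so
\begin{equation}\label{eq:A3}
 A=\int_a^1(s-a)(1-s)\frac{1+s}s\,\dd s\ge\frac{\eta^3}3 .
\end{equation}

Two elementary inequalities are needed, one for each case in the proof of Theorem~\ref{thm:two}.

\begin{lemma}\label{lem:touching}
If $3\le d\le6$ and $0\le a<1$, then $(d-2)A+2\gamma a^{d-2}>2\kappa$.
\end{lemma}

\begin{proof}
Let $d=3$. By Lemma~\ref{lem:constants}, $2\kappa-2\gamma a\le\frac15(2\eta-1)_+$. This is less than $\eta^3/3$, because $5\eta^3-6\eta+3\ge3-4\sqrt{2/5}>0$. Now use \eqref{eq:A3}.

Let $d\ge4$. If $a^{d-2}\ge0.3$, the claim follows from $\gamma>\frac{10}3\kappa$. Otherwise $\eta>0.45,\ 0.33,\ 0.25$ for $d=4,5,6$. Using the lower bound on $\alpha$, then $1+s\ge2\sqrt s$ and $s\ge(s-a)/\eta$, we find
\[
 A\ge2\int_a^1(s-a)^{\frac{d-1}2}s^{\frac{d-4}2}(1-s)\,\dd s\ge\frac{8\,\eta^{(d+3)/2}}{(2d-3)(2d-1)} .
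\]
The right-hand side exceeds $0.013,\ 0.0014,\ 10^{-4}$, respectively. Thus $A>\kappa$ by Lemma~\ref{lem:constants}.
\end{proof}

Put $K=9$ for $d=3$ and $K=36$ for $4\le d\le6$. By Lemma~\ref{lem:constants},
\begin{equation}\label{eq:K}
 K\kappa<1-\kappa .
\end{equation}
Define
\[
 \chi(s)=\min\{1,K(s-1)_+\},\qquad Z(t)=\int_0^t\big(\beta(s)-\chi(s)\big)s^{d-3}\,\dd s .
\]

\begin{lemma}\label{lem:interaction}
Let $3\le d\le6$ and $a>0$. Then $Z(t)\le KA$ for all $t>0$. If $a\ge1$ and $t>1$, then $Z(t)<0$.
\end{lemma}

\begin{proof}
Since $Z$ is nondecreasing on $(0,1]$, we may assume $t\ge1$. We will twice use the following observation. Suppose that
\begin{equation}\label{eq:pointwise}
 \beta(s)\le\min\{1,\tfrac K9(s-a)_+\}\qquad\text{for }1\le s\le t .
\end{equation}
If $a\ge1$, both claims follow at once. If $a<1$, put $T=1+\eta/8$. For $s\ge T$ we have $s-a\le9(s-1)$, so $\beta\le\chi$ on $[T,t]$. Hence
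\begin{equation}\label{eq:truncate}
 Z(t)\le\int_a^{\min\{t,T\}}\beta(s)s^{d-3}\,\dd s,\qquad T-a=\tfrac98\eta .
\end{equation}

\emph{The case $4\le d\le6$.} The mean of $r_1^{-2}$ over $\{r_2=s\}$ is a superharmonic function of $c_1$ that is radial about $c_2$. It is therefore at most $s^{-2}$, and so $\beta\le1$. Since $4q\delta\le1$, the fraction in \eqref{eq:caps} is at most $4q\delta(1-y)/y$. Using $1+q\le2-\delta y\le2$, and then $\nu\le2$ and $4q\le(1+q)^2$, we get
\[
 \beta\le\frac{4q\delta}\nu\Big(\frac2{1+q}\Big)^\nu\alpha\le\frac8{d-3}\,\delta\alpha .
\]
In particular $\beta\le4\delta$, and \eqref{eq:pointwise} holds.

It remains to treat $a<1$. Put $w(s)=\alpha(s)s^{d-3}$ and $N=(3d-7)/2$. The function
\[
 \frac{w(s)}{(s-a)^N}=\frac{\alpha}{\delta^{(d-1)/2}}\;s^{-(d-1)/2}\,\delta^{3-d}
\]
is nonincreasing in $s$. Rescaling $s-a$ therefore gives $\int_a^Tw\le(9/8)^{N+1}\int_a^1w$. Chebyshev's integral inequality for the measure $(s-a)^N\dd s$ gives
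\[
 A\ge2\int_a^1(1-s)w(s)\,\dd s\ge\frac{2\eta}{N+2}\int_a^1w .
\]
Since $\delta\le\frac98\eta$ on $[a,T]$, inequality \eqref{eq:truncate} yields
\[
 Z(t)\le\frac{4(N+2)}{d-3}\Big(\frac98\Big)^{N+2}A .
\]
The coefficient is less than $31,25,25$ for $d=4,5,6$.

\emph{The case $d=3$.} Here \eqref{eq:caps} gives $\beta(s)=\beta_0(s/a)$, where
\[
 \beta_0(x)=\frac x4\log\frac x{|x-2|}-\frac{x-1}{2x},\qquad x\ge1 .
\]
Suppose first that $t\le\frac32a$, so that $a\ge\frac23$. For $0\le z\le\frac12$, the inequality $\log\frac{1+z}{1-z}\le\frac{2z}{1-z^2}$ gives $\beta_0(1+z)\le\frac{z^2}{1-z^2}\le\frac43z^2$. Thus
\[
 \beta(s)\le\min\{\tfrac13,\ s-a,\ 3(s-a)^2\}\qquad\text{for }a\le s\le t .
\]
So \eqref{eq:pointwise} holds. For $a<1$, \eqref{eq:truncate} and \eqref{eq:A3} give $Z(t)\le(\frac98\eta)^3\le9A$.

Suppose now that $t>\frac32a$. We claim that
\begin{equation}\label{eq:I}
 I(x):=\int_1^x\beta_0=\log x+\frac{x^2-4}8\log\frac x{|x-2|}-\frac{x-1}4\le x-1.45\qquad\text{for }x\ge\tfrac32 .
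\end{equation}
By \eqref{eq:caps}, $\beta_0$ increases on $(1,2)$, so $I$ is convex there. On $[\frac32,2]$ it thus suffices to note that $I(\frac32)<0.041$ and $I(2)<0.444$. On $(2,\infty)$, the function $\beta_0$ decreases, as one sees by expanding the logarithm in powers of $2/x$. We have $\beta_0(2.25)<1<\beta_0(2.2)<1.05$ and $I(2.2)<0.741$. Hence the maximum of $I(x)-x$ over $[2,\infty)$ is attained in $[2.2,2.25]$, and it is at most $0.741-2.2+0.05^2<-1.45$. This proves \eqref{eq:I}.

Since $\int_0^t\chi\ge t-\frac{19}{18}$, we obtain
\[
 Z(t)\le aI(t/a)-t+\tfrac{19}{18}\le\tfrac{19}{18}-1.45a .
\]
This is negative for $a\ge1$. For $a<1$, it is at most $1.45\eta-0.39\le3\eta^3\le9A$, because the maximum of $1.45\eta-3\eta^3$ over $\eta\ge0$ is $\frac29(1.45)^{3/2}<0.39$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:two}}

If $d\ge7$, take $\Theta\equiv\pi/2$. For $a<1$, Corollary~\ref{cor:angle} and \eqref{eq:overlap} give $\mu(\cO)<2E$. For $a\ge1$, Lemma~\ref{lem:separated} applies.

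Let $3\le d\le6$. Let $b_i\in(0,1]$ be the largest radius for which $B_{b_i}(c_i)$ is stable (Lemma~\ref{lem:stable}), and label the points so that $b_1\le b_2$.

\medskip
\emph{Case 1: $b_2=1$ or $b_1+b_2\ge2a$.} We show that $\mu(\cO)<2E$. If $b_2=1$, replace $b_1$ by $0$. Otherwise $a<1$, and we decrease the radii until $b_1+b_2=2a$. In both situations the balls $B_{b_i}(c_i)$ are disjoint and stable; empty balls are ignored.

Take $\rho_i=b_i/r_*$. Let $\Theta=\Theta_i$ on $B_{b_i}(c_i)$ and $\Theta=\pi/2$ elsewhere. By stability, $Q[\cos\Theta]\ge0$. Outside the balls, $e_\Theta=W$. On $B_{b_i}(c_i)$ we have $W\ge d-1$ and $e_\Theta\ge e_i\ge(d-1)/b_i^2\ge d-1$, and also
\[
 e_\Theta-W=|\dd\Theta_i|^2-W\cos^2\Theta_i\le e_i-W_i .
\]
By \eqref{eq:scaled}, the integral of $e_i-W_i$ over this ball is $-\gamma E_0b_i^{d-2}$. Corollary~\ref{cor:angle} and \eqref{eq:overlap} now give
\begin{align*}
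 \mu(\cO)&\le2(d-1)\omega_d+\int_{\R^d}\big(e_\Theta-(d-1)\big)_+\\
 &\le E_0\Big(2-(d-2)A-\gamma\big(b_1^{d-2}+b_2^{d-2}\big)\Big).
\end{align*}
The last expression is less than $E_0(2-2\kappa)=2E$. If $b_2=1$, this follows from $\gamma>2\kappa$. Otherwise it follows from $b_1^{d-2}+b_2^{d-2}\ge2a^{d-2}$ and Lemma~\ref{lem:touching}.

\medskip
\emph{Case 2: $b_2<1$ and $b_1+b_2<2a$.} The exterior $U$ of the two closed balls is stable. Indeed, otherwise Lemma~\ref{lem:stable} gives a function with $Q<0$ supported at positive distance from both balls. Slightly larger balls are unstable, and they are disjoint from each other and from this support. The index of $Q$ would then be at least $3$.

Take $\rho_i=b_i/r_*$, so that $\rho_1\le\rho_2$, and let
\[
 \Theta=\min\{\Theta_1,\Theta_2\}.
\]
The function $\cos\Theta$ vanishes on both spheres $\partial B_{b_i}(c_i)$. The two balls and $U$ are stable, so $Q[\cos\Theta]\ge0$. Hence
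\begin{equation}\label{eq:bathtub}
 \mu(\cO)\le\int_\Omega e_\Theta\le2\tau\omega_d+\int_{\R^d}(e_\Theta-\tau)_+ .
\end{equation}

To estimate the last integral, put
\[
 g_i=e_i-(1-\kappa)W_i,\qquad h(s)=\kappa-\cos^2\big(\max\{\theta(s/\rho_2),\tfrac\pi2\}\big).
\]
The function $h$ equals $\kappa$ on $[0,b_2]$, decreases strictly on $[b_2,\rho_2]$, and vanishes afterwards. We record three facts.
\begin{itemize}
\item[(a)] $g_i$ vanishes outside $B_{\rho_i}(c_i)$, and $\int_{\R^d}g_i=0$ by \eqref{eq:scaled}.
\item[(b)] $e_i\ge\tau$ on $\{r_i\le1\}$. Indeed, $e_i$ is decreasing, and $\Theta_i\in[\pi/2,\theta_d]$ at $r_i=1$.
\item[(c)] $g_i\ge2W_i(\kappa-\cos^2\Theta_i)\ge0$ on $\{r_i\ge b_i\}$. Indeed, $G\ge\kappa$ means that $|\dd\Theta_i|^2\ge W_i(\kappa-\cos^2\Theta_i)$.
\end{itemize}
We claim that, almost everywhere,
\begin{equation}\label{eq:key}
\begin{aligned}
 (e_\Theta-\tau)_+\le{}&\big((1-\kappa)W-\tau\big)_++g_1+g_2\\
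 &+\mathbf 1_{H_1}(W_1-W_2)\,h(r_2)-2\cdot\mathbf 1_{H_2}W_2\,h(r_2)\chi(r_2).
\end{aligned}
\end{equation}
Since the balls $B_{b_i}(c_i)$ are disjoint, the larger of $\Theta_1,\Theta_2$ is at least $\pi/2$ at every point. By (c), the corresponding $g_i$ is nonnegative there.

On $H_2$ we have $r_2/\rho_2\le r_1/\rho_1$. Thus $\Theta=\Theta_2$, $e_\Theta=e_2$ and $g_1\ge0$. If $r_2\le1$, then \eqref{eq:key} follows from (b). If $r_2=s>1$, then
\[
 (e_2-\tau)_+=g_2-\min\{g_2,\ (1-\kappa)(s^2-1)W_2\}.
\]
Here $g_2\ge2W_2h(s)$ by (c), and $(1-\kappa)(s^2-1)\ge2K(s-1)h(s)$ by \eqref{eq:K}. So \eqref{eq:key} holds on $H_2$.

On $H_1$ we have $W=W_1$, and
\[
 e_\Theta-(1-\kappa)W=
 \begin{cases}
 g_1&\text{a.e.\ where }\Theta=\Theta_1,\\
 g_2+(W_1-W_2)(\kappa-\cos^2\Theta_2)&\text{a.e.\ where }\Theta=\Theta_2 .
 \end{cases}
\]
In both cases this is at most $P:=g_1+g_2+(W_1-W_2)h(r_2)$. If $r_1>1$, then also $r_2>1$, so $P\ge0$ by (c), and \eqref{eq:key} follows. If $r_1\le1$, it suffices to check that $e_\Theta\ge\tau$. When $\Theta\ge\pi/2$, we have $e_\Theta\ge(1-\kappa)W\ge\tau$. When $\Theta=\Theta_j<\pi/2$, we have $r_j<1$, and $e_\Theta\ge e_j\ge\tau$ by (b). This proves \eqref{eq:key}.

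We now integrate \eqref{eq:key}. For the first line we use \eqref{eq:overlap} and (a). For the second we use polar coordinates about $c_2$, noting that at least half of each sphere lies in $H_2$. With \eqref{eq:bathtub}, this gives
\begin{align*}
 \frac{\mu(\cO)-2E}{(d-2)E_0}
 &\le-(1-\kappa)A+\int_0^\infty\big(\beta(s)-\chi(s)\big)h(s)s^{d-3}\,\dd s\\
 &=-(1-\kappa)A+\int_{b_2}^{\rho_2}Z(t)\,|h'(t)|\,\dd t .
\end{align*}
If $a<1$, then Lemma~\ref{lem:interaction} and \eqref{eq:K} bound the right-hand side by $(K\kappa-(1-\kappa))A<0$. If $a\ge1$ and $\rho_2>1$, then $A=0$, $Z\le0$, and $Z<0$ on $(1,\rho_2)$, so the right-hand side is again negative. In the remaining situation, $a\ge1$ and $\rho_1\le\rho_2\le1$. Lemma~\ref{lem:separated} then gives both the inequality and the description of the equality case.\qed

\subsection{Three or more balls}

Let now $c_1,c_2,c_3$ be the vertices of an equilateral triangle of side $2$, and let $B_i=B_1(c_i)$. For $\{i,j,l\}=\{1,2,3\}$, put $n_{ij}=(c_j-c_i)/2$. Let $t_{ij}=t_{ji}$ be the unit vector pointing from the midpoint of $[c_i,c_j]$ towards $c_l$. Regarding $\R^d$ as a subspace of $\R^n$, set
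\[
 m_{ij}=t_{ij}-\frac{\sin\theta_d}{\sqrt3}\,u(n_{ij})\in\R^n .
\]
For $v=(v_1,v_2,v_3)\in(\R^n)^3$, the quantity
\[
 M(v)=\max_{i\ne j}|v_i\cdot m_{ij}-v_j\cdot m_{ji}|
\]
vanishes whenever the eigenfunctions $v_i\cdot u(\cdot-c_i)$ have equal values and equal tangential derivatives at the three points of contact.

\begin{lemma}\label{lem:perturbation}
There are constants $c,C>0$ and functions $q_1,q_2,q_3\in L^\infty(\B^d)$ such that $\int_{\B^d}q_ie<0$ and
\[
 \sum_i\int_{\B^d}q_i\,(v_i\cdot u)^2e\ge c|v|^2-C|v|M(v)\qquad\text{for all }v\in(\R^n)^3 .
\]
\end{lemma}

\begin{proof}
Consider the quadratic forms on $\R^n$ given by
\[
 S_i(z)=\tfrac12(z\cdot m_{ij})^2+\tfrac12(z\cdot m_{il})^2+2(z\cdot m_{ij})(z\cdot m_{il}).
\]
Put $X_{ij}=v_i\cdot m_{ij}$. Replacing $X_{ji}$ by $X_{ij}$ for $i<j$ turns $\sum_iS_i(v_i)$ into $(X_{12}+X_{13}+X_{23})^2$. Hence $\sum_iS_i(v_i)\ge-C|v|M(v)$.

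We have $t_{ij}\cdot n_{ij}=0$, $t_{ij}\cdot t_{il}=-\frac12$ and $t_{ij}\cdot n_{il}=\frac{\sqrt3}2$. Therefore
\[
 |m_{ij}|^2=1+\tfrac13\sin^2\theta_d,\qquad m_{ij}\cdot m_{il}\le-\tfrac12-\tfrac23\sin^2\theta_d,
\]
and so $\operatorname{tr}S_i\le-\sin^2\theta_d$.

The image of $u$ contains an open subset of $\Sph^{n-1}$, so the products $u^ju^l$, $j\le l$, are linearly independent in $L^2(e)$. Let $c=\sin^2\theta_d/(2n)$. We can then choose $q_i$ in the span of these products so that
\[
 \int_{\B^d}q_i\,(z\cdot u)^2e=S_i(z)+c|z|^2\qquad\text{for all }z\in\R^n .
\]
Taking traces and using $|u|=1$, we get $\int_{\B^d}q_ie=\operatorname{tr}S_i+nc<0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:three}}

Below, $c$ and $C$ are positive constants that depend only on $d$ and may change from line to line. For small $\epsilon>0$, let $\Omega_\epsilon$ be the union of the balls $B_i$ and the three open cylinders of radius $\epsilon$ whose axes are the sides of the triangle. Within each cylinder, the gap between the two balls has width at most $2\epsilon^2$. Hence
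\begin{equation}\label{eq:volume}
 |\Omega_\epsilon|\le3\omega_d+C\epsilon^{d+1}.
\end{equation}
For small $\delta>0$, let $\mu$ have density $\big((1-\delta q_i)e\big)(\cdot-c_i)$ on $B_i$ and zero elsewhere. Its mass is at least $3E+c\delta$. We show that $\lambda_3^N(\Omega_\epsilon,\mu)\ge1$ when $\delta$ is a small multiple of $\epsilon^d$.

Let $\phi\in H^1(\Omega_\epsilon)\cap C^0(\overline{\Omega_\epsilon})$ satisfy the three conditions $\int_{\B^d}\phi(c_i+\cdot)\,e=0$. Write
\[
 \phi(c_i+\cdot)=v_i\cdot u+\psi_i\quad\text{on }\B^d,
\]
with $\psi_i$ orthogonal to $1,u^1,\dots,u^n$ in $L^2(e)$, and put
\[
 D=\sum_i\int_{\B^d}\big(|\dd\psi_i|^2+e\psi_i^2\big)+\int_{\Omega_\epsilon\setminus\bigcup_iB_i}|\dd\phi|^2 .
\]
Lemmas~\ref{lem:spectrum} and~\ref{lem:perturbation} give
\begin{equation}\label{eq:lower}
 \int_{\Omega_\epsilon}|\dd\phi|^2-\int\phi^2\,\dd\mu\ge cD+\delta\big(c|v|^2-C|v|M(v)-C|v|D^{1/2}-CD\big).
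\end{equation}

To bound $M(v)$, fix $i\ne j$. For $y\perp n_{ij}$ with $|y|<\epsilon$, let $x_{ij}(y)=y+\sqrt{1-|y|^2}\,n_{ij}$. Integrating across the gap, we get
\[
 \int_{|y|<\epsilon}\big|\phi(c_i+x_{ij})-\phi(c_j+x_{ji})\big|^2\,\dd y\le2\epsilon^2D .
\]
The trace embedding $H^1(\B^d)\to L^{2(d-1)/(d-2)}(\partial\B^d)$ and H\"older's inequality give
\[
 \int_{|y|<\epsilon}\psi_i(x_{ij})^2\,\dd y\le C\epsilon D .
\]
Thus $J(y)=v_i\cdot u(x_{ij})-v_j\cdot u(x_{ji})$ satisfies $\int_{|y|<\epsilon}J^2\le C\epsilon D$. On the other hand,
\[
 J(y)=J(0)+\sin\theta_d\,(v_i-v_j)\cdot y+O(|v||y|^2).
\]
Constant and linear functions are orthogonal on the disk $\{|y|<\epsilon\}$, so
\[
 \epsilon^{d-1}J(0)^2+\epsilon^{d+1}\big((v_i-v_j)\cdot t_{ij}\big)^2\le C\epsilon D+C\epsilon^{d+3}|v|^2 .
\]
Since $v_i\cdot m_{ij}-v_j\cdot m_{ji}=(v_i-v_j)\cdot t_{ij}-J(0)\sin\theta_d/\sqrt3$, we conclude that
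\[
 M(v)\le C\epsilon^{-d/2}D^{1/2}+C\epsilon|v| .
\]

For small $\epsilon$, Young's inequality now bounds the right-hand side of \eqref{eq:lower} from below by $(c-C\delta\epsilon^{-d})D$. This is nonnegative if $\delta=c'\epsilon^d$ with $c'>0$ small. Every four-dimensional space of trial functions contains a nonzero $\phi$ satisfying our three conditions. Hence $\lambda_3^N(\Omega_\epsilon,\mu)\ge1$.

Add $k-3$ distant unit balls with density $e$; each requires one more orthogonality condition. Then enclose the closure of the resulting set in a smooth connected domain $\Omega$, adding volume at most $\epsilon^{d+1}$, and extend the density by zero. This only increases Dirichlet integrals, so $\lambda_k^N(\Omega,\mu)\ge1$. By \eqref{eq:volume},
\[
 \bl_k(\Omega,\mu)\Big(\frac{k\omega_d}{|\Omega|}\Big)^{\frac{d-2}d}\ge(kE+c\epsilon^d)(1-C\epsilon^{d+1})>kE
\]
for small $\epsilon$. Rescaling $\Omega$ to volume $k\omega_d$ completes the proof.\qed

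\subsection{Steklov eigenvalues}

\subsubsection{Proof of Theorem~\ref{thm:steklov}}

The constant in the theorem equals $kE\,(k\omega_d)^{(2-d)/d}$. Let $k\le2$, and rescale $\Omega$ to volume $k\omega_d$. Theorems~\ref{thm:one} and~\ref{thm:two}, applied to $\mu=\mathcal H^{d-1}|_{\partial\Omega}$, bound \eqref{eq:functional} by this constant. The inequality is strict because $\mu$ is singular with respect to Lebesgue measure. Proposition~\ref{prop:homog}, applied to $\B^d$, shows that the constant is sharp for $k=1$. Two disjoint copies of the resulting domains show that it is sharp for $k=2$.

For $k\ge3$, apply Proposition~\ref{prop:homog} to the domain of Theorem~\ref{thm:three}. This gives $C^1$ domains for which \eqref{eq:functional} is strictly larger than the constant.\qed

\end{document}
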